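\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathscr X}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sF}{\mathsf F}
\newcommand{\sfL}{\mathsf L}
\newcommand{\Leb}[1]{\mathscr L^{#1}}
\newcommand{\Jmp}{\operatorname{Jmp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
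\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }

\begin{document}

\title[Gradient flows with vanishing dissipation]{Variational convergence of gradient flows with vanishing dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mielke, Rossi and Savar\'e proved that metric gradient flows converge to BV solutions when their dissipation potentials tend to a limit of linear growth $\sfL>0$. We extend their theorem to the endpoint $\sfL=0$, with varying energies and distances, under a space-time Sard property of the limit system.

In $\R^n$, $n\ge2$, this property holds for every energy of class $C^{n-1,1}$. Energy is then dissipated only at jumps, with no transversality or other condition on the critical set. The conclusion fails in $C^{n-1,\alpha}$ for every $\alpha<1$. The property also holds for smooth Fredholm energies in infinite dimension.

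For real analytic energies in $\R^n$ we bound the length of the flows independently of the dissipation potential. This gives pointwise convergence to a curve of bounded variation, which may fail for $C^\infty$ energies.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with sequences of gradient flows whose dissipation potentials tend to zero. This is the one regime left out by the convergence theory of Mielke, Rossi and Savar\'e \cite{MRS}.

\subsection*{A model problem in $\R^n$}
Consider an energy
\begin{equation}\label{eq:model}
\cE\in C^1([0,T]\times\R^n)\ \text{ with compact sublevels},\qquad |\partial_t\cE|\le C(1+|\cE|),
\end{equation}
and a \emph{dissipation function}, that is, a convex $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. An absolutely continuous (a.c.) curve $u$ is a $\psi$-gradient flow if, for a.e.\ $t$,
\begin{equation}\label{eq:flow}
-\langle\nabla\cE(t,u),\dot u\rangle=|\nabla\cE(t,u)|\,|\dot u|,\qquad |\nabla\cE(t,u)|\in\partial\psi(|\dot u|).
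\end{equation}
Here $\nabla$ acts on the state variable, and $\partial\psi(0)=[0,\psi'(0_+)]$. For $\psi(v)=\eps v^2/2$ this is the equation
\begin{equation}\label{eq:eps}
\eps\dot u=-\nabla\cE(t,u).
\end{equation}
Let $u_h$ be $\psi_h$-gradient flows with converging initial data, let $\psi_h\to\psi$, and put $\sfL=\lim_{v\to\infty}\psi(v)/v$. By \cite[Theorems 4.2 and 4.4]{MRS}, the limit is a BV solution if $0<\sfL<\infty$ and a gradient flow if $\sfL=\infty$. Both results rest on a bound for the length of $u_h$, which degenerates as $\sfL\downarrow0$.

\subsection*{The endpoint $\sfL=0$}
Here $\psi\equiv0$, as in \eqref{eq:eps} with $\eps\downarrow0$. One expects a curve $u$ of critical points of $\cE(t,\cdot)$ satisfying
\begin{equation}\label{eq:introEB}
\cE(t,u(t))+\Jmp(u;[0,t])=\cE(0,u(0))+\int_0^t\partial_t\cE(r,u(r))\dd r,
\end{equation}
where $\Jmp$ adds up the costs of the jumps. Two things can go wrong. The flows may oscillate along continua of critical points. They may also dissipate energy while their limit moves through the critical set without jumping. For $n\ge2$ we determine how both phenomena depend on the regularity of $\cE$.
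\begin{enumerate}[(R1)]
\item If $\cE\in C^{n-1,1}_{\rm loc}$, a subsequence converges at every time modulo connected components of the critical set, and the limit satisfies \eqref{eq:introEB} (Corollary \ref{cor:Rn}).
\item For every $\alpha<1$ there is $\cE\in C^{n-1,\alpha}_{\rm loc}$ for which solutions of \eqref{eq:eps} converge uniformly to a continuous curve that loses energy at unit rate, although the power vanishes (Theorem \ref{thm:counter}).
\item If $\cE$ is real analytic, the lengths of the flows are bounded independently of $\psi$ (Theorem \ref{thm:length}). The conclusions of \cite{MRS} then hold unchanged at $\sfL=0$, including pointwise convergence to a curve of bounded variation. For $C^\infty$ energies pointwise convergence can fail (Section \ref{sec:examples}).
\end{enumerate}

\subsection*{The metric result}
Statement (R1) is a case of our main result, Theorem \ref{thm:main}. It is set in the framework of \cite{MRS}: distances, energies, slopes and powers all depend on $h$, and the curves $u_h$ need only satisfy an energy-dissipation inequality. Together with the two theorems quoted above it covers the range $0\le\sfL\le\infty$.

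The essential new hypothesis is a Sard property of the limit system in space-time (Definition \ref{def:sard}). It yields a chain rule along curves of critical points, which need not be rectifiable. By (R2) it cannot be dropped, and it is not enough to require it at each fixed time.

\subsection*{Earlier work}
\begin{enumerate}[(i)]
\item The limit of \eqref{eq:eps} in $\R^n$ was studied by Zanini \cite{Za} under transversality conditions, and by Agostiniani and Rossi \cite{AR} for isolated critical points.
\item The closest work is by Agostiniani, Rossi and Savar\'e \cite{ARS}, for a fixed $\lambda$-convex energy on a Hilbert space and quadratic dissipation. If the critical values are negligible at every time, they obtain an energy balance with a defect measure. They prove that this measure is purely atomic if the critical set is countably $\mathscr H^1$-rectifiable, which they deduce from transversality conditions for Fredholm energies. They prove pointwise compactness if the critical set is totally disconnected at all but countably many times.

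Theorem \ref{thm:criteria} replaces rectifiability by $\mathscr H^2$-negligibility, and needs no such condition for smooth Fredholm energies. Statement (R3) allows continua of critical points at every time. The example in (R2) has negligible critical values at every time and a diffuse defect measure.
\item Almi, Fornasier, Klemenc and Scagliotti \cite{AFKS} construct balanced evolutions in metric spaces by a different, time-discrete scheme, under a \L ojasiewicz-type assumption. Identifying the points of a critical component is an idea of \cite{AFKS,ARS}. Cutting transitions near the critical set goes back to \cite{AR}.
\item At a fixed time, the threshold $C^{n-1,1}$ is that of Bates' form of the Morse--Sard theorem \cite{Ba} and of Whitney's counterexample \cite{Wh}. We use Yomdin's estimate for near-critical values \cite{Yo}. For time-independent energies the length bound is due to \L ojasiewicz and Kurdyka \cite{Ku}. Our proof also borrows the treatment of moving level sets by Daniilidis and Drusvyatskiy \cite{DD} and the Yomdin--Gromov reparametrization \cite{Gr}.
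\end{enumerate}

\subsection*{Plan of the paper}
Section \ref{sec:setting} introduces the limit problem and proves the chain rule. Section \ref{sec:main} contains the convergence theorem, and Section \ref{sec:sard} the criteria for the Sard property. Analytic energies are treated in Section \ref{sec:analytic}. Examples and counterexamples close the paper.

\section{The metric setting and preliminary results}\label{sec:setting}

Let $\XX$ be a metrizable space, with topology induced by a distance $\varrho$, and let $\QQ=[0,T]\times\XX$. Convergence, compactness and connectedness refer to this topology. We write $\Leb1$ also for the Lebesgue outer measure.

\subsection{Evolution systems and the Sard property}
As in \cite[\S3.2]{MRS}, an \emph{evolution system} consists of a complete extended distance $\sfd$ on $\XX$, an energy $\cE:\QQ\to\R\cup\{\infty\}$, a slope $\cF:\QQ\to[0,\infty]$ and a power $\cP:\QQ\times[0,\infty]\to\overline\R$. These functions are measurable along $\sfd$-a.c.\ curves, and $\cP$ is nondecreasing and upper semicontinuous in its last argument. The metric velocity of a curve $\vartheta$ is $|\dot\vartheta|_\sfd$. We set $\cP(q)=\cP(q,0)$ and
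\[
\cC=\{q\in\QQ:\cE(q)<\infty,\ \cF(q)=0\},\qquad \cC(t)=\{x:(t,x)\in\cC\}.
\]

\begin{definition}[Sard property]\label{def:sard}
Let $A\subset\R$. A map $\sfq=(\sft,\sfu):A\to\cC$ is \emph{dissipative} if $\sft$ is nondecreasing and Lipschitz, and
\begin{equation}\label{eq:diss}
\cE(\sfq(s))-\cE(\sfq(s'))+\cP(\sfq(s'))\big(\sft(s')-\sft(s)\big)\ge s'-s\qquad\text{for }s<s'\text{ in }A.
\end{equation}
The system has the \emph{Sard property} if $\Leb1(A)=0$ for every dissipative map.
\end{definition}

Taking $\sft$ constant and $s=-\cE$, we see that this implies $\Leb1(\cE(t,\cC(t)))=0$ for every $t$. Our assumptions on the limit system are the following.
\begin{enumerate}[(L1)]
\item If $\vartheta:[0,1]\to\XX$ is $\sfd$-a.c.\ and its endpoints have finite energy at time $t$, then
\[
|\cE(t,\vartheta(1))-\cE(t,\vartheta(0))|\le \ell_t[\vartheta]:=\int_0^1\cF(t,\vartheta)|\dot\vartheta|_\sfd\dd s .
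\]
\item The sublevels of $\cE$ are compact in $\QQ$, and $\cP$ is finite on $\cC$. If $q_k\to q$, $\sup_k\cE(q_k)<\infty$ and $\cF(q_k)\to0$, then $q\in\cC$ and $\cE(q_k)\to\cE(q)$.
\item The Sard property holds.
\end{enumerate}
Condition (L1) holds for every upper gradient system in the sense of \cite[Definition 3.2]{MRS}. Condition (L2) is the usual closure property of $\lambda$-convex energies with compact sublevels. We assume (L1,2,3) in the rest of this section.

\subsection{The transition cost}
Let $x,y$ have finite energy at time $t$. A \emph{$\delta$-chain} from $x$ to $y$ is a finite list of $\sfd$-a.c.\ curves $\vartheta_0,\dots,\vartheta_k$ on $[0,1]$, possibly constant, with $\vartheta_0(0)=x$ and $\vartheta_k(1)=y$. Each \emph{gap} $(z,z')=(\vartheta_{i-1}(1),\vartheta_i(0))$ must consist of points of finite energy with
\begin{equation}\label{eq:gap}
\varrho(z,z')+|\cE(t,z)-\cE(t,z')|+\cF(t,z)+\cF(t,z')<\delta .
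\end{equation}
The cost is
\[
\Delta_t(x,y)=\sup_{\delta>0}\ \inf\Big\{\sum_i\ell_t[\vartheta_i]:(\vartheta_i)\text{ is a $\delta$-chain from $x$ to $y$}\Big\}.
\]
It is symmetric and satisfies the triangle inequality. If $\cF$ is replaced by $\cF\vee\sfL$ with $\sfL>0$, no gap is allowed for small $\delta$, and we recover the cost of \cite{MRS}.

Write $x\sim_ty$ if $x=y$, or if $x$ and $y$ lie in a compact connected subset of $\cC(t)$ on which $\cE(t,\cdot)$ is bounded. By (L2) the energy is uniformly continuous on such a set, so chains of constant curves give $\Delta_t(x,y)=0$. Thus $\Delta_t$ depends only on the equivalence classes of its arguments. By the next lemma, so does $\cE(t,\cdot)$.

\begin{lemma}\label{le:frozen}
If $x,y$ have finite energy at time $t$, then $|\cE(t,x)-\cE(t,y)|\le\Delta_t(x,y)$.
\end{lemma}
\begin{proof}
Let $I$ be the compact interval with endpoints $\cE(t,x)$ and $\cE(t,y)$. Let $W_\delta$ be the closure of the set of $c\in I$ such that $|c-\cE(t,z)|+\cF(t,z)\le\delta$ for some $z$. By (L2), $\bigcap_\delta W_\delta\subset\cE(t,\cC(t))$. Hence $\Leb1(W_\delta)\to0$ as $\delta\downarrow0$, by (L3).

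Each curve and each gap of a $\delta$-chain determines an interval, bounded by the energies of its two ends. These intervals cover $I$, and those coming from gaps meet $I$ within $W_\delta$. By (L1), $\Leb1(I)\le\sum_i\ell_t[\vartheta_i]+\Leb1(W_\delta)$.
\end{proof}

\subsection{BV solutions and the chain rule}
We call $u:[0,T]\to\XX$ a \emph{curve of critical points} if
\begin{itemize}
\item[-] $\sup_t\cE(t,u(t))<\infty$, and $u(t)\in\cC(t)$ for all but countably many $t$;
\item[-] for every $t$, the cluster points of $u(s)$ as $s\downarrow t$ lie in a single class of $\sim_t$, and so do the cluster points as $s\uparrow t$.
\end{itemize}
We denote any such cluster point by $u(t_+)$ or $u(t_-)$, respectively. By (L2) these points belong to $\cC(t)$. We put
\[
\Jmp(u;[t_1,t_2])=\sum_{t\in(t_1,t_2]}\Delta_t(u(t_-),u(t))+\sum_{t\in[t_1,t_2)}\Delta_t(u(t),u(t_+)).
\]

\begin{definition}[BV solutions for $\sfL=0$]\label{def:BV}
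A curve of critical points is a \emph{BV (Balanced Viscosity) solution} if $\cP(\cdot,u)\in L^1(0,T)$ and, for all $t_1\le t_2$,
\begin{equation}\label{eq:EB}\tag{EB}
\cE(t_2,u(t_2))+\Jmp(u;[t_1,t_2])=\cE(t_1,u(t_1))+\int_{t_1}^{t_2}\cP(r,u(r))\dd r .
\end{equation}
\end{definition}

The next result takes the place of \cite[Proposition 3.5]{MRS}. Neither $u$ nor its energy is assumed to have bounded variation.

\begin{proposition}[Chain rule]\label{prop:chain}
Let $u$ be a curve of critical points with $\Jmp(u;[0,T])<\infty$. Let $p\in L^1(0,T)$ satisfy $p(r)\le\cP(r,u(r))$ a.e. Then, for $t_1\le t_2$,
\begin{equation}\label{eq:chain}
\cE(t_1,u(t_1))+\int_{t_1}^{t_2}p\dd r\le\cE(t_2,u(t_2))+\Jmp(u;[t_1,t_2]).
\end{equation}
\end{proposition}
\begin{proof}
Put $e(t)=\cE(t,u(t))$ and $N=\{t:u(t)\notin\cC(t)\}$. By (L2), $e(s)\to\cE(t,u(t_\pm))$ as $s\to t_\pm$ outside $N$. The same holds along $N$. Indeed, $|e(s)-\cE(s,u(s_+))|\le\Delta_s(u(s),u(s_+))$, and these costs are summable, so they tend to zero as $s\to t_\pm$. Hence $e(t_\pm)=\cE(t,u(t_\pm))$.

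After a change on a null set, $p$ is real valued and $p\le\cP(\cdot,u)$ everywhere outside $N$. Suppose that \eqref{eq:chain} fails. By the Vitali--Carath\'eodory theorem there is an upper semicontinuous integrable $w$, with $w<p$ everywhere, such that
\[
g(t):=e(t)+\Jmp(u;[t_1,t])-\int_{t_1}^tw\dd r\qquad\text{satisfies}\qquad g(t_2)<g(t_1).
\]
By Lemma \ref{le:frozen}, $g(t_-)\le g(t)\le g(t_+)$. For $s\in(-g(t_1),-g(t_2))$ set
\[
\sft(s)=\inf\{t\ge t_1:g(t)\le-s\},\qquad \sfq(s)=(\sft(s),u(\sft(s))).
\]
Since $g$ has no downward jumps, $g(\sft(s))=-s$. So $\sft$ is strictly increasing. In particular it is differentiable a.e., and $\sft(s)\notin N$ for all but countably many $s$.

Let $A_k$ be the set of $s'$ with $\sft(s')\notin N$ such that, whenever $|s-s'|\le1/k$,
\[
|\sft(s)-\sft(s')|\le k|s-s'|,\qquad w\le\cP(\sfq(s'))\ \text{ between $\sft(s)$ and $\sft(s')$}.
\]
Almost every $s'$ belongs to some $A_k$. If $s<s'$ lie in $A_k$ and $s'-s\le1/k$, then
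\[
s'-s=g(\sft(s))-g(\sft(s'))\le e(\sft(s))-e(\sft(s'))+\cP(\sfq(s'))\big(\sft(s')-\sft(s)\big).
\]
Thus $\sfq$ is dissipative on the intersection of $A_k$ with any interval of length $1/k$. By (L3) every $A_k$ is null, a contradiction.
\end{proof}

\section{Compactness and convergence}\label{sec:main}

Let $(\XX,\sfd_h,\cE_h,\cF_h,\cP_h)$ be evolution systems. Call a sequence $q_h=(t_h,x_h)$, possibly indexed by a subsequence, \emph{bounded} if $\sup_h\cE_h(q_h)<\infty$. We assume:
\begin{enumerate}[(C1)]
\item $\inf_h\inf_\QQ\cE_h>-\infty$.
\item Every bounded sequence has a convergent subsequence.
\item If bounded sequences $(t_h,x_h)$, $(t_h',x_h')$ converge to $(t,x)$, $(t',x')$, then $\liminf\sfd_h(x_h,x_h')\ge\sfd(x,x')$.
\item If a bounded sequence $q_h$ converges to $q$, then $\liminf\cE_h(q_h)\ge\cE(q)$ and $\liminf\cF_h(q_h)\ge\cF(q)$. If moreover $t_h$ is constant and $\cF_h(q_h)\le f_h\to0$, then $\limsup\cP_h(q_h,f_h)\le\cP(q)$.
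\end{enumerate}
These are the assumptions of \cite[\S4]{MRS} with $\mathsf a=0$, except that our topology is metrizable and the lower bound for the energies allows $t_h$ to vary.

Let $\psi_h$ be dissipation functions with Legendre transforms $\psi_h^*$. Let $u_h$ be $\sfd_h$-a.c.\ curves, and $\sF_h\ge\cF_h(\cdot,u_h)$ Borel functions. Put
\[
V_h(t)=\int_0^t\big(\psi_h(|\dot u_h|_{\sfd_h})+\psi_h^*(\sF_h)\big)\dd r,\qquad p_h(t)=\cP_h(t,u_h(t),\sF_h(t)).
\]
As in \cite[Theorem 4.2]{MRS}, we suppose that
\begin{gather}
\cE_h(t,u_h(t))+V_h(t)\le\cE_h(0,u_h(0))+\int_0^tp_h\dd r\qquad\text{for all }t\in[0,T],\label{eq:EDI}\\
u_h(0)\to\bar u,\quad \cE_h(0,u_h(0))\to\cE(0,\bar u)<\infty,\quad (p_h^+)\text{ is equi-integrable}.\label{eq:data}
\end{gather}

\begin{theorem}[Convergence for $\sfL=0$]\label{thm:main}
Assume \textup{(C1,2,3,4)}, \textup{(L1,2,3)}, \eqref{eq:EDI} and \eqref{eq:data}, and let $\psi_h\to0$ pointwise. Then there is a subsequence along which the following holds.

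For every $t$, the set $U(t)$ of cluster points of $(u_h(t))_h$ is nonempty and lies in a single class of $\sim_t$. Every map $u$ with $u(t)\in U(t)$ for all $t$ is a BV solution with $u(0)=\bar u$. Moreover
\[
\cE_h(t,u_h(t))\to\cE(t,u(t)),\qquad V_h(t)\to\Jmp(u;[0,t])\qquad\text{for every }t,
\]
and $p_h\to\cP(\cdot,u)$ in $L^1(0,T)$.

In particular, every pointwise limit of $(u_h)$ is a BV solution. If $\cC(t)$ is totally disconnected for all but countably many $t$, the subsequence can be chosen to converge at every time.
\end{theorem}

From (C1), \eqref{eq:EDI} and \eqref{eq:data} we get a constant $C$ with
\begin{equation}\label{eq:apriori}
\cE_h(t,u_h(t))\le C,\qquad V_h(T)\le C,\qquad\int_0^Tp_h^-\dd r\le C .
\end{equation}
Since $\psi_h^*(f)\to\infty$ for every $f>0$, it follows that $\sF_h\to0$ in measure. We also have $\sF_h|\dot u_h|_{\sfd_h}\le\dot V_h$ by Young's inequality. The following lemma compensates for the lack of a length bound.

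\begin{lemma}\label{le:lsc}
Along a subsequence, let $a_h,b_h\to t$, $u_h(a_h)\to x$ and $u_h(b_h)\to y$. Put $m=\liminf|V_h(b_h)-V_h(a_h)|$. Then $\Delta_t(x,y)\le m$. If $m=0$, then $x\sim_ty$.
\end{lemma}
\begin{proof}
We pass freely to subsequences, and assume that $a_h\le b_h$ and that $m$ is a limit. Fix $\eta>0$. By (C2), the limits of sequences $u_h(r_h)$ form a compact set, which $u_h([0,T])$ approaches uniformly. So there are $\varrho$-balls $B_1,\dots,B_N$ of radius $\eta$ covering $u_h([0,T])$ for all large $h$.

\step{Cutting the curve.}
Let $S_j=\{r\in[a_h,b_h]:\sF_h(r)<\eta,\ u_h(r)\in B_j\}$ and $S=\bigcup_jS_j$. Start with $\beta_0=a_h$. If $S\cap(\beta_{i-1},b_h]$ is nonempty, let $\alpha_i$ be its infimum. Choose $j$ with $\alpha_i=\inf\big(S_j\cap(\beta_{i-1},b_h]\big)$, and put $\beta_i=\sup S_j$. Otherwise put $\alpha_i=b_h$ and stop.

No index $j$ is used twice. We obtain at most $N+1$ disjoint intervals $(\beta_{i-1},\alpha_i)$, possibly empty, on which $\sF_h\ge\eta$. We may assume that their number and the indices $j$ do not depend on $h$.

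\step{Limit of one arc.}
On such an interval $u_h$ has $\sfd_h$-length $\lambda_h\le C/\eta$, and we may assume $\lambda_h\to\lambda$. Let $\vartheta_h=u_h\circ r_h$ be its parametrization on $[0,1]$ with constant speed. By (C2), $\vartheta_h$ converges at the rational points along a subsequence. By (C3), the limit is $\lambda$-Lipschitz for $\sfd$, and any two cluster points of $\vartheta_h(s)$ have $\sfd$-distance zero. So $\vartheta_h\to\vartheta$ everywhere, with $|\dot\vartheta|_\sfd\le\lambda$. By (C4) and Fatou's lemma,
\begin{equation}\label{eq:arc}
\max\{\ell_t[\vartheta],\eta\lambda\}\le\liminf\lambda_h\int_0^1\sF_h(r_h(s))\dd s=\liminf\int_{\beta_{i-1}}^{\alpha_i}\sF_h|\dot u_h|_{\sfd_h}\dd r .
\end{equation}
The right-hand sides add up to at most $m$.

\step{The gaps.}
The times $\alpha_i,\beta_i$ lie in the closure of the same $S_j$. So $u_h(\alpha_i)$ and $u_h(\beta_i)$ are within $\sfd_h$-distance $1/h$ of $u_h(S_j)$. By (C2,3,4), their limits $z,z'$ lie in $\overline B_j\cap K_\eta$, where
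\[
K_\eta=\{z:\cF(t,z)\le\eta,\ \cE(t,z)\le C\}.
\]
Given $\delta>0$, condition (L2) and compactness show that all such pairs satisfy \eqref{eq:gap} when $\eta$ is small. The limit arcs then form a $\delta$-chain, and $\Delta_t(x,y)\le m$ follows.

If $m=0$, all limit arcs are constant by \eqref{eq:arc}. So either $x=y$, or for every $\eta$ the two points are joined by a finite sequence in $K_\eta$ with steps at most $2\eta$. By (L2), $K_0$ is compact and each of its neighbourhoods contains $K_\eta$ for small $\eta$. Hence no partition of $K_0$ into two compact sets separates $x$ from $y$, and they lie in the same component of $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a subsequence such that $\sF_h\to0$ a.e.\ and, by Helly's theorem, $V_h\to V$ everywhere. Let $D$ be a countable dense set containing $0$, $T$ and the discontinuities of $V$. By (C2) we may assume that $u_h(t)$ converges for $t\in D$. For the last assertion of the theorem, include in $D$ the times at which $\cC(t)$ is not totally disconnected.

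\step{Every selection is a curve of critical points.}
Let $u(t)\in U(t)$ for all $t$. By (C4), $\cE(t,u(t))\le C$ for all $t$, and $u(t)\in\cC(t)$ a.e. Fix $t<T$, and choose $r_k\in D$ with $r_k\downarrow t$ and $u(r_k)\to z_+$. The point $z_+$ can be chosen independently of the selection.

Let $s_k\downarrow t$ and $u(s_k)\to y$. Choose $h_k\uparrow\infty$ so that $u_{h_k}$ and $V_{h_k}$ are within $1/k$ of $u$ and $V$ at both times $s_k$ and $r_k$. This is possible because the whole sequence converges at $r_k$. Since $V(s_k)-V(r_k)\to0$, Lemma \ref{le:lsc} gives $y\sim_tz_+$. The same argument with $s_k\equiv t$ shows that every $x\in U(t)$ satisfies
\[
\Delta_t(x,z_+)\le V(t_+)-V(t),\qquad x\sim_tz_+\ \text{ if }V(t_+)=V(t).
\]
The analogous statements hold on the left.

Taking $s_k$ among the times at which $u$ is critical, we get $z_+\in\cC(t)$ from (L2). For $t\notin D$, therefore, $U(t)$ lies in the class of $z_+$ and in $\cC(t)$. For $t\in D$ it is a single point. Thus $u$ is a curve of critical points. The functions $e(t)=\cE(t,u(t))$ and $j(t)=\Jmp(u;[0,t])$ do not depend on the selection, and
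\begin{equation}\label{eq:lower}
j(t)\le V(t),\qquad e(t)\le\liminf\cE_h(t,u_h(t)).
\end{equation}

\step{The energy balance.}
Let $\bar p=\limsup p_h$. By \eqref{eq:apriori} and Fatou's lemma, $\bar p^-$ is integrable. Choose $u^*(t)\in U(t)$ along a subsequence which realizes $\bar p(t)$. By (C4), $\bar p\le\cP(\cdot,u^*)$ a.e. Apply Proposition \ref{prop:chain} to $u^*$ and $\bar p\wedge M$, and let $M\to\infty$. This gives $\bar p\in L^1$ and
\[
e(0)+\int_0^t\bar p\dd r\le e(t)+j(t).
\]
The functions $(p_h-\bar p)^+$ are equi-integrable and tend to zero a.e., hence in $L^1$. So \eqref{eq:EDI} yields
\[
\limsup\cE_h(t,u_h(t))+V(t)\le e(0)+\liminf\int_0^tp_h\dd r\le e(0)+\int_0^t\bar p\dd r\le e(t)+j(t).
\]
By \eqref{eq:lower}, equality holds throughout. Hence the energies converge, $V=j$, $p_h\to\bar p$ in $L^1$, and
\begin{equation}\label{eq:bal}
e(t)+j(t)=e(0)+\int_0^t\bar p\dd r .
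\end{equation}

\step{Identification of the power.}
Pass to a further subsequence with $p_h\to\bar p$ a.e. Now (C4) gives $\bar p\le\cP(\cdot,u)$ a.e.\ for every selection $u$. Since $j$ is a pure jump function, $\dot e=\bar p$ a.e.

The set of times with $u(t)\in\cC(t)$ at which $\dot e(t)$ exists and $\dot e(t)<\cP(t,u(t))$ is a countable union of sets on each of which, for some $k$,
\[
e(t)-e(t')+\cP(t',u(t'))(t'-t)\ge(t'-t)/k\qquad\text{for }t<t'.
\]
In the parameter $s=t/k$ each of these sets gives a dissipative map, so it is null by (L3). Therefore $\cP(\cdot,u)=\bar p$ a.e., and \eqref{eq:bal} gives \eqref{eq:EB}.
\end{proof}

\section{Criteria for the Sard property}\label{sec:sard}

\begin{theorem}\label{thm:criteria}
The Sard property holds in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item For each $(t,x)\in\cC$, the function $\cE(\cdot,x)$ is differentiable at $t$ with derivative $\cP(t,x)$, and $\cE(t,x)\le\cE(t,y)+\lambda\,\sfd^2(x,y)$ for all $y$, with a fixed $\lambda\ge0$. The set $\bigcup_t\cC(t)$ has zero two-dimensional Hausdorff measure for $\sfd$.
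\item $\XX$ is open in $\R^n$, $n\ge2$, and $\cE\in C^1$, $\cF=|\nabla\cE|$, $\cP=\partial_t\cE$. The gradient $\nabla\cE$ is locally Lipschitz in $(t,x)$, and $\mathrm D_x^{n-1}\cE$ is locally Lipschitz in $x$, uniformly in $t$.
\item There are Banach spaces $V,Y,Z$, with $V$ separable, and for some $2\le k\le\infty$ there are maps $\mathcal I\in C^k(Z\times V)$, $G\in C^k(Z\times V;Y)$, $z\in C^1([0,T];Z)$ with the following property. For $(t,x)\in\cC$ we have $x\in V$ and, evaluating at $(z(t),x)$,
\[
\cE(t,x)=\mathcal I,\qquad\cP(t,x)=\mathrm D_z\mathcal I\,\dot z(t),\qquad \mathrm D_x\mathcal I=0,\qquad G=0,
\]
while $\mathrm D_xG$ is a Fredholm operator whose kernel has dimension at most $k$.
\end{enumerate}
\end{theorem}

In (c), $G$ is typically the differential of $\mathcal I$ in $x$. For $k=\infty$ there is no restriction on the kernel. We shall use two known facts on polynomials $\pi$ of bounded degree on a ball $B_r\subset\R^n$ of radius $r$. The constants depend only on $n$ and on the degree.
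\begin{enumerate}[(P1)]
\item For $\gamma>0$, the set $\pi(B_r\cap\{|\nabla\pi|\le\gamma\})$ is covered by $N$ intervals of length $\gamma r$ (Yomdin \cite{Yo}).
\item If $S\subset B_r$ is measurable and has at least half the measure of $B_r$, then $\sup_{B_r}|\pi|\le C\sup_S|\pi|$ (Remez inequality).
\end{enumerate}

\begin{proof}
Let $(\sft,\sfu):A\to\cC$ be dissipative, and let $M\ge1$ be a Lipschitz constant of $\sft$. Restrictions of dissipative maps are dissipative, so we may split $A$ into countably many pieces. In cases (a) and (b), differentiability in time then lets us assume that, for $s<s'$,
\[
\cE(\sft(s),\sfu(s'))-\cE(\sfq(s'))+\cP(\sfq(s'))\big(\sft(s')-\sft(s)\big)\le\frac{\sft(s')-\sft(s)}{2M}.
\]
Together with \eqref{eq:diss}, this gives
\begin{equation}\label{eq:steep}
s'-s\le2\big(\cE(\sft(s),\sfu(s))-\cE(\sft(s),\sfu(s'))\big).
\end{equation}

\step{Case (a).}
By \eqref{eq:steep}, $|s-s'|\le2\lambda\,\sfd^2(\sfu(s),\sfu(s'))$. Hence $\Leb1(A)\le C\mathscr H^2(\sfu(A))=0$.

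\step{Case (b): a covering estimate.}
We may assume that $\operatorname{diam}A\le1$ and that $\sfu(A)$ lies in a compact subset of $\XX$. All balls below are open, small, and meet $\sfu(A)$.

Fix $s_0\in A$ and put $f=\cE(\sft(s_0),\cdot)$. If $s,s'\in\sfu^{-1}(B_r)$ are within $\delta$ of $s_0$, then \eqref{eq:steep} and the Lipschitz dependence of $\nabla\cE$ on time give
\begin{equation}\label{eq:near}
|\nabla f(\sfu(s))|\le C\delta,\qquad |s-s'|\le2|f(\sfu(s))-f(\sfu(s'))|+C\delta r .
\end{equation}
The Taylor polynomial $\pi$ of $f$ of degree $n-1$ at the centre of $B_r$ satisfies
\begin{equation}\label{eq:taylor}
|f-\pi|\le Cr^n,\qquad|\nabla f-\nabla\pi|\le Cr^{n-1}\qquad\text{on }B_r .
\end{equation}
Apply (P1) with $\gamma=C(\delta+r^{n-1})$. It follows that every subset of $\sfu^{-1}(B_r)$ of diameter at most $\delta$ is a union of $N$ sets of diameter at most $C(\delta r+r^n)$.

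Start from $\delta=1$ and repeat this $n$ times. Then $\sfu^{-1}(B_r)$ is a union of $N^n$ sets of diameter at most $Cr^n$. Covering by balls, we conclude that
\begin{equation}\label{eq:null}
\Leb n(S)=0\quad\Longrightarrow\quad\Leb1(\sfu^{-1}(S))=0 .
\end{equation}

\step{Case (b): density points.}
Let $K$ be the closure of $\sfu(A)$, and let $x_0=\sfu(s_0)$ be a Lebesgue density point of $K$. We claim that
\[
\delta(r):=\sup\{|s-s_0|:\sfu(s)\in B_r(x_0)\}=o(r^n).
\]
Fix $\eta\in(0,1)$. For small $r$, the set $K$ fills at least half of each ball $B'\subset B_r(x_0)$ of radius $\eta r$. By \eqref{eq:near} and continuity, $|\nabla f|\le C\delta(r)$ on $K\cap B'$. Use \eqref{eq:taylor} on $B'$ and apply (P2) to the components of $\nabla\pi$. We get
\[
|\nabla f|\le C\big(\delta(r)+(\eta r)^{n-1}\big)
\]
on each $B'$, and so on all of $B_r(x_0)$. Now \eqref{eq:near} gives $\delta(r)\le Cr\delta(r)+C\eta^{n-1}r^n$, with $C$ independent of $\eta$. The claim follows.

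Given $\eta>0$, the Vitali lemma covers the density points in $\sfu(A)$ by balls $B_{5r_i}(x_i)$ such that the $B_{r_i}(x_i)$ are disjoint and $\Leb1(\sfu^{-1}(B_{5r_i}(x_i)))\le\eta r_i^n$. Their preimage has measure at most $C\eta$, so it is null. The other points of $\sfu(A)$ form a null set, to which \eqref{eq:null} applies.

\step{Case (c).}
We use the Lyapunov--Schmidt reduction. By separability we may assume that $\sfq(A)$ lies in a small neighbourhood of a point $(t_0,x_0)\in\cC$ in $[0,T]\times V$. Let $V_0$ be the kernel of $\mathrm D_xG$ there, $V_1$ a closed complement, and $\Pi$ a bounded projection onto the range. For $\xi\in V_0$ and $w\in V_1$, the implicit function theorem solves $\Pi G(z,x_0+\xi+w)=0$ locally as $w=w(z,\xi)$, with $w$ of class $C^k$. Put
\[
\phi(t,\xi)=\mathcal I\big(z(t),x_0+\xi+w(z(t),\xi)\big).
\]
Every nearby point of $\cC$ corresponds to a unique $(t,\xi)$. There $\mathrm D_x\mathcal I=0$, so $\nabla_\xi\phi=0$, $\phi=\cE$ and $\partial_t\phi=\cP$. Hence $\sfq$ induces a dissipative map for $\phi$. After adding a dummy variable or two if $\dim V_0<2$, the function $\phi$ satisfies (b).
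\end{proof}

For the model problem, Gronwall's lemma bounds the energies and the powers along the flows. So (C1,2,3,4), (L1,2), \eqref{eq:EDI} and \eqref{eq:data} hold, and we obtain (R1).

\begin{corollary}\label{cor:Rn}
Let $n\ge2$ and let $\cE\in C^{n-1,1}_{\rm loc}$ satisfy \eqref{eq:model}. If $\psi_h\to0$, then all conclusions of Theorem \ref{thm:main} hold for every sequence of $\psi_h$-gradient flows with converging initial data.
\end{corollary}

\section{Analytic energies: a length bound independent of the dissipation}\label{sec:analytic}

\begin{theorem}\label{thm:length}
Let $B\subset\R^n$ be a closed ball, and let $\cE\in C^1([0,T]\times\R^n)$ be subanalytic on $[0,T]\times B$, for instance real analytic. There is a constant $C$, depending only on $\cE$ and $B$, such that
\[
\int_0^T|\dot u|\dd t\le C
\]
for every dissipation function $\psi$ that is positive on $(0,\infty)$ and every $\psi$-gradient flow $u:[0,T]\to B$.
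\end{theorem}

Below, \emph{definable} means globally subanalytic. We use definable choice, $C^1$ cell decomposition, and the following standard facts \cite{vdDM}.
\begin{enumerate}[(D1)]
\item In a definable family of functions of one variable, each member is $C^1$ and monotone on a uniformly bounded number of intervals, whose endpoints are definable in the parameter. In particular, a bounded definable family of curves $y_M$ satisfies $\sup_M\int|\dot y_M|<\infty$.
\item A positive definable function on $(0,1)$ has an integrable logarithm. Indeed, it is piecewise continuous and comparable to a power at the ends of each piece.
\end{enumerate}

\begin{proof}
Write $\cF=|\nabla\cE|$, $\cP=\partial_t\cE$, $v=|\dot u|$ and $e_u(t)=\cE(t,u(t))$. Along $u$,
\begin{equation}\label{eq:eu}
\dot e_u=\cP-\cF v,\qquad \cF\in\partial\psi(v).
\end{equation}

\step{A decomposition of the time-energy plane.}
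Let $\Sigma(t,e)=\{x\in B:\cE(t,x)=e\}$. Let $R$ be the set where this fibre is nonempty, and $R_0\subset R$ the set where $\cF>0$ on the whole fibre. The function $\cE(t,\cdot)$ is constant on each cell of its critical set, so $R\setminus R_0$ has finite vertical sections.

On $R_0$ choose definably two points of $\Sigma(t,e)$: a minimizer $x^0$ of $\cF(t,\cdot)$, and a maximizer $x^1$ of
\[
x\mapsto|\cP(t,x)-\cP(t,x^0)|/\cF(t,x).
\]
Put $X=(e,x^0,x^1)$, a bounded map into $\R^{2n+1}$.

We split $R$ into finitely many cells of three kinds: subsets of vertical lines, graphs of $C^1$ functions, and open bands $\{t\in I,\ c_-(t)<e<c_+(t)\}\subset R_0$. We may require that on each band $X$ is $C^1$ and one fixed component $X_i$ has the largest value of $|\partial_eX_i|$. It suffices to bound the integral of $v$ over the times at which $(t,e_u(t))$ lies in a given graph or band. The argument for graphs follows \cite{DD}.

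\step{Graphs.}
For the graph of $c$, let $k_c(t)$ be the supremum of $|\cP-\dot c|/\cF$ over the noncritical points of $\Sigma(t,c(t))$, or zero if there are none. Where $k_c>0$, choose definably $x_M(t)$ at which this ratio is at least $\frac12(k_c\wedge M)$. Differentiating $\cE(t,x_M(t))=c(t)$ gives $k_c\wedge M\le2|\dot x_M|$ a.e. By (D1), $k_c$ is integrable.

At a.e.\ time with $e_u=c$ we have $\cF v=\cP-\dot c$. Moreover $\cF=0$ forces $v=0$, because $\psi$ has its only minimum at $0$. So $v\le k_c$ at these times.

\step{Bands: a change of variable.}
Since $|\partial_eX_i|\ge1$, the function $X_i(t,\cdot)$ is strictly monotone. Let $a_\pm(t)$ be its limits at $c_\pm(t)$; they are $C^1$ after a subdivision of $I$. We use
\[
\theta=\frac{X_i-a_-}{a_+-a_-}\in(0,1)
\]
as a coordinate in place of $e$. From now on $X=(e,x^0,x^1)$ is a $C^1$ function of $(t,\theta)$. It satisfies $e_\theta>0$, and $|X_\theta|\le C_0$ by the choice of $X_i$.

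The function $k_0(t)=\sup_\theta|X_t(t,\theta)|$ is integrable. To see this, choose definably $\theta_M(t)$ with $|X_t(t,\theta_M(t))|\ge\frac12(k_0\wedge M)$, and apply (D1) to the bound
\[
|X_t(t,\theta_M)|\le\Big|\frac{\mathrm d}{\mathrm dt}X(t,\theta_M)\Big|+C_0|\dot\theta_M| .
\]
Put $k=1+3k_0$. Differentiating $\cE(t,x^j(t,\theta))=e(t,\theta)$ gives
\[
e_\theta\le C_0\cF(t,x^0),\qquad|\cP(t,x^j)-e_t|\le k_0\,\cF(t,x^j),\quad j=0,1.
\]
For any $x\in\Sigma(t,e(t,\theta))$, the choice of $x^0$ and $x^1$ now implies
\[
\frac{|\cP(t,x)-e_t|}{\cF(t,x)}\le\frac{|\cP(t,x^1)-\cP(t,x^0)|}{\cF(t,x^1)}+\frac{|\cP(t,x^0)-e_t|}{\cF(t,x^0)}\le3k_0 .
\]
Hence, on the whole fibre,
\begin{equation}\label{eq:fibre}
e_\theta\le C_0\cF,\qquad|\cP-e_t|\le k\cF .
\end{equation}

Subdivide $I$ so that $k$ is finite, continuous and monotone on each piece. Bisect each piece, and on the half where $k$ is smaller replace it by its value at the midpoint. This preserves \eqref{eq:fibre} and integrability. We are left with two cases. Either $k$ is constant on $I$, or $I=[\alpha,\beta)$, $k$ is nondecreasing, and $e_\theta$ is continuous and positive up to $t=\alpha$. The mirror image of the second case is treated in the same way.

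\step{Bands: a differential inequality.}
Define
\[
\kappa(t)=\psi'(k(t)_+)>0,\qquad w(t,\theta)=\min\{C_0,\ e_\theta(t,\theta)/\kappa(t)\}.
\]
While $(t,e_u(t))$ is in the band, let $\theta(t)$ be its coordinate. By \eqref{eq:eu} and \eqref{eq:fibre}, $e_\theta\dot\theta\le\cF(k-v)$. If $v>k$, then $\dot\theta<0$ and $\cF\ge\kappa$, so $w\ge e_\theta/\cF$. If $v\le k$, then $\cF\le\kappa$, so $w\le e_\theta/\cF$. In both cases
\begin{equation}\label{eq:key}
v\le k-w(t,\theta)\,\dot\theta .
\end{equation}

For small $\eta>0$, truncate $e_u(t)$ between $e(t,\eta)$ and $e(t,1-\eta)$, and let $\theta_\eta(t)$ be the corresponding coordinate. It is a.c.\ on compact intervals $I'\subset I$, and the area formula gives
\[
\int_{I'}w(t,\theta_\eta)\dot\theta_\eta\dd t=\int_0^1\sum_{t\in I':\,\theta_\eta(t)=y}\operatorname{sign}(\dot\theta_\eta(t))\,w(t,y)\dd y .
\]
For a.e.\ $y$ the sum is finite and its signs alternate. Its modulus is thus at most $C_0+\Var_Iw(\cdot,y)$. Let $\eta\downarrow0$ and $I'\uparrow I$ in \eqref{eq:key}. The integral of $v$ over the times spent in the band is then at most
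\begin{equation}\label{eq:bandbound}
\int_Ik\dd t+C_0+\int_0^1\Var_Iw(\cdot,y)\dd y .
\end{equation}

\step{Bands: independence of $\psi$.}
By (D1), $e_\theta(\cdot,y)$ has at most $N$ intervals of monotonicity, with $N$ independent of $y$. If $k$ is constant, this gives $\Var_Iw(\cdot,y)\le NC_0$.

In the second case, let $b(y)>0$ be the least value of $e_\theta(\cdot,y)$ at the left endpoints of these intervals. Since $\kappa$ is nondecreasing, the positive variation of $\log w(\cdot,y)$ does not exceed that of $\log e_\theta(\cdot,y)$. The latter is at most $N\log(C_0/b(y))$, because $e_\theta\le C_0$. As $0<w\le C_0$, we get
\[
\Var_Iw(\cdot,y)\le C_0+2C_0N\log(C_0/b(y)).
\]
The function $b$ is definable and does not depend on $\psi$. By (D2), \eqref{eq:bandbound} is bounded independently of $\psi$ and $u$.
\end{proof}

\begin{corollary}\label{cor:analytic}
Let $\cE$ be real analytic and satisfy \eqref{eq:model}. Let $\psi_h\to0$ be positive on $(0,\infty)$, and let $u_h$ be $\psi_h$-gradient flows with converging initial data. Then a subsequence converges at every time to a BV solution $u$ of bounded variation. The balance \eqref{eq:EB} also holds with the cost of \cite{MRS}, namely the infimum of $\ell_t$ over single a.c.\ curves.
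\end{corollary}
\begin{proof}
The flows stay in a fixed ball. Theorem \ref{thm:length} and Helly's theorem give the pointwise limit. Theorem \ref{thm:main} applies by Theorem \ref{thm:criteria}(b), with a dummy variable if $n=1$.

Let $\bar\Delta_t\ge\Delta_t$ be the cost defined by single curves. Since the lengths are bounded, no cutting is needed in Lemma \ref{le:lsc}, and the lemma holds for $\bar\Delta_t$. Using $V=\Jmp(u;[0,\cdot\,])$, we obtain
\[
\bar\Delta_t(u(t),u(t_+))\le V(t_+)-V(t)=\Delta_t(u(t),u(t_+)),
\]
and likewise on the left.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection*{Dirichlet energy with a smooth potential}
Let $\Omega\subset\R^m$, $m\le3$, be smooth and bounded. Let $W\in C^\infty(\R)$ have $W$ and $W''$ bounded below, and let $z\in C^1([0,T];L^2(\Omega))$. On $\XX=L^2(\Omega)$ consider the $\lambda$-convex energy
\[
\cE(t,u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)-z(t)u\Big)\dd x\quad\text{if }u\in H^1_0(\Omega),
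\]
extended by $+\infty$. Its sublevels are compact. Its critical points lie in $V=H^2\cap H_0^1(\Omega)$, which embeds in $C(\overline\Omega)$. The map $G(z,u)=-\Delta u+W'(u)-z$ is smooth from $L^2\times V$ to $L^2$, and $\mathrm D_uG$ is Fredholm. So Theorem \ref{thm:criteria}(c) applies with $k=\infty$. Hence Theorem \ref{thm:main} holds for
\[
\eps\,\partial_tu-\Delta u+W'(u)=z(t),\qquad\eps\downarrow0,
\]
with any fixed initial datum of finite energy and for \emph{every} such $W$ and $z$.

\subsection*{Failure of pointwise convergence for $C^\infty$ energies}
Identify $\R^2$ with $\mathbb C$ and put $r_k=1+1/k$. Take cutoffs $\chi_k\in C_c^\infty(0,3)$ with disjoint supports, equal to $1$ near $r_k$, and with $|\chi_k^{(j)}|\le C_jk^{2j}$. Let $\Xi$ be smooth, zero for $|x|\le3$, and equal to $|x|^2$ for large $|x|$. The energy
\[
\cE(t,x)=\Xi(x)-\sum_{k\ge1}\mathrm e^{-k}\chi_k(|x|)\,\langle x,\mathrm i\,\mathrm e^{\mathrm ikt}\rangle
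\]
is $C^\infty$. The curves $u_k(t)=r_k\mathrm e^{\mathrm ikt}$ solve \eqref{eq:eps} with $\eps_k=\mathrm e^{-k}/(kr_k)$. They tend weakly to $0$ while $|u_k|\to1$, so no subsequence converges on a set of positive measure. Thus the relation $\sim_t$ is needed in Corollary \ref{cor:Rn}, and Theorem \ref{thm:length} is false in $C^\infty$.

\subsection*{Diffuse dissipation below $C^{n-1,1}$}

\begin{theorem}\label{thm:counter}
Let $n\ge2$, $0<\alpha<1$ and $T=1$. There is an energy $\cE\in C^{n-1,\alpha}_{\rm loc}$, smooth in time and satisfying \eqref{eq:model}, with the following properties.
\begin{enumerate}[\upshape(i)]
\item For every $t$, the critical values of $\cE(t,\cdot)$ form a null set.
\item There are $\eps_k\to0$ and solutions $u_k$ of \eqref{eq:eps} converging uniformly to a continuous curve $u$ such that, for all $t$,
\[
\nabla\cE(t,u(t))=0,\qquad\partial_t\cE(t,u(t))=0,\qquad\cE(t,u(t))=-t .
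\]
\end{enumerate}
In particular, $u$ has no jumps and \eqref{eq:EB} fails.
\end{theorem}
\begin{proof}
Fix $d\in(n-1+\alpha,n)$ and put $\beta=d-n+1$. Since $1<d<n$, a theorem of Assouad \cite[Proposition 4.4]{As} provides a Koch-type arc $\gamma:[0,1]\to\R^n$ with
\[
|\gamma(s)-\gamma(s')|\asymp|s-s'|^{1/d}.
\]
Let $\lambda>0$ be small, with $\lambda^{-d}$ an integer. All constants below are independent of $\lambda$.

\step{Smooth approximating curves.}
Round the points $\gamma(l\lambda^d)$, $0\le l\le\lambda^{-d}$, to the lattice $\lambda\mathbb Z^n$. Join consecutive ones by lattice paths with boundedly many steps, and give the vertices of the $l$-th path the label $l$. A vertex with label $l$ is within $C\lambda$ of $\gamma(l\lambda^d)$. So two visits to the same vertex have labels differing by at most $C$.

Erasing loops, we obtain a self-avoiding lattice path $x_0,\dots,x_N$. Its labels are nondecreasing, have bounded increments, and repeat a bounded number of times. Therefore
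\[
N\asymp\lambda^{-d},\qquad|x_i-x_j|\asymp\lambda|i-j|^{1/d}.
\]
Round every corner within distance $\lambda/4$ of its vertex, using a fixed smooth profile rescaled by $\lambda$. Parametrize the resulting embedded curve $\gamma_\lambda$ on $[-1,3]$ with constant speed $\nu_\lambda\asymp\lambda^{1-d}$. These curves are uniformly bounded and uniformly $\frac1d$-H\"older.

Up to scaling and rigid motions there are finitely many local configurations. Hence, within distance $c\lambda$ of $\gamma_\lambda([0,2])$, the parameter $\sfs(x)$ of the nearest point of the curve is smooth, with
\[
|\mathrm D^j\sfs|\le C_j\lambda^{d-j}\quad(j\ge1),\qquad\nabla\sfs(\gamma_\lambda)=\nu_\lambda^{-2}\dot\gamma_\lambda .
\]

\step{Energies having these curves as trajectories.}
Let $\gamma_\lambda(s_i)$ be a point of the curve nearest to $x_i$. Then $|s_i-s_j|\le C|x_i-x_j|^d$. Whitney's extension theorem \cite[Chapter VI]{St} gives a function $g$, supported in a fixed ball and with $\|g\|_{C^{n-1,\beta}}\le C$, such that
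\[
g(x_i)=-s_i,\qquad \mathrm D^jg(x_i)=0\quad(1\le j\le n-1).
\]
Let $g_\lambda$ be its mollification at scale $\lambda$. Since $|g+s_i|\le C\lambda^d$ within distance $2\lambda$ of $x_i$, we have $|\mathrm D^j(g_\lambda+\sfs)|\le C_j\lambda^{d-j}$ for all $j\ge0$ in the $c\lambda$-neighbourhood above.

Take a cutoff $\zeta_\lambda$ supported in that neighbourhood, equal to $1$ near $\gamma_\lambda([0,2])$, with $|\mathrm D^j\zeta_\lambda|\le C_j\lambda^{-j}$. The functions
\[
f_\lambda=g_\lambda-\zeta_\lambda(g_\lambda+\sfs)
\]
are $C^\infty$ and are bounded in $C^{n-1,\beta}$. For $s\in[0,2]$,
\begin{equation}\label{eq:traj}
f_\lambda(\gamma_\lambda(s))=-s,\qquad\nu_\lambda^{-2}\dot\gamma_\lambda(s)=-\nabla f_\lambda(\gamma_\lambda(s)).
\end{equation}

\step{Gluing into one energy.}
Since $\beta>\alpha$, compactness gives $\lambda_k\to0$ such that $\gamma_k:=\gamma_{\lambda_k}$ converges uniformly to a curve $u$, and $f_k:=f_{\lambda_k}$ converges to a function $f$, with
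\begin{equation}\label{eq:fast}
\|f_k-f_j\|_{C^{n-1,\alpha}}\le2^{-j^2-3}\qquad\text{for }k\ge j\ge1 .
\end{equation}
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and zero outside $[-\frac54,\frac54]$. Let $\Xi$ be smooth, zero on a neighbourhood of a closed ball containing all the supports, and equal to $|x|^2$ for large $|x|$. Define
\[
\cE(t,x)=\Xi(x)+f_1(x)+\sum_{j\ge1}\chi\big(2^j(t+f_j(x))\big)\big(f_{j+1}(x)-f_j(x)\big).
\]
The $m$-th time derivative of the $j$-th term has $C^{n-1,\alpha}$ norm at most $C_m2^{j(n+m)-j^2}$. This gives the regularity of $\cE$, and \eqref{eq:model} is clear.

Near a point with $t+f(x)\ne0$ the sum is finite, so $\cE$ is $C^\infty$ there. It is also $C^\infty$ outside the ball. At the remaining points all cutoffs equal $1$ by \eqref{eq:fast}, so $\cE(t,x)=f(x)=-t$. Sard's theorem now gives (i).

Finally put $\tau_k=\frac32\,2^{-k}$ and $u_k(t)=\gamma_k(t+\tau_k)$, so that $t+f_k(u_k(t))=-\tau_k$. By \eqref{eq:fast},
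\[
2^j|t+f_j(u_k(t))|\le\tfrac78\quad\text{for }j<k,\qquad 2^j|t+f_j(u_k(t))|\ge\tfrac{11}8\quad\text{for }j\ge k .
\]
Hence $\cE=f_k$ in a neighbourhood of $(t,u_k(t))$. By \eqref{eq:traj}, $u_k$ solves \eqref{eq:eps} with $\eps_k=\nu_{\lambda_k}^{-2}\to0$. Along $u_k$ we have
\[
\cE=-t-\tau_k,\qquad\partial_t\cE=0,\qquad|\nabla\cE|=\nu_{\lambda_k}^{-1}.
\]
Letting $k\to\infty$ proves (ii).
\end{proof}

\end{document}
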